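\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\tfg}[1]{\tilde{\mathfrak{g}}^{(#1)}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\title[Sign alternation for Katalan functions]{Sign alternation for Katalan functions via smooth varieties over the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak, Morse, and Seelinger stated a six-part conjecture on closed $k$-Schur Katalan functions. Three of its parts are known, among them the identification with Schubert classes due to Ikeda, Iwao, and Naito. We prove the other three: the alternating dual Pieri rule, alternating $k$-branching, and the alternating expansion in $K$-$k$-Schur functions. They follow from one theorem on Katalan functions with weakly decreasing bands, which we realize as the $K$-homology classes of towers of projective bundles over the affine Grassmannian.

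We also show that the same towers give the graded $k$-Schur functions, the parameter $t$ being the character of loop rotation.
\end{abstract}

\maketitle

\section{Introduction}

Lam, Schilling, and Shimozono \cite{LSS} realized the $K$-homology of the affine Grassmannian $\Gr$ of $SL_{k+1}$ as a ring of symmetric functions. It has a basis of $K$-$k$-Schur functions $g^{(k)}_\lambda$, indexed by the set $\Par^k$ of partitions with $\lambda_1\le k$.

Blasiak, Morse, and Seelinger \cite{BMS} placed these functions in the family of Katalan functions. Let $\Psi$ be a root ideal in $\Delta^+_\ell=\{(i,j)\mid 1\le i<j\le \ell\}$, and let $\lambda$ be a partition with at most $\ell$ parts. We consider the Katalan functions
\begin{equation}\label{eq:K}
K(\Psi;\lambda):=\prod_{(i,j)\in\Delta_\ell^+\setminus\Psi}(1-L_j)^{-1}(1-R_{ij})\,h_\lambda ,
\end{equation}
denoted $K(\Psi;\Psi;\lambda)$ in \cite{BMS}. For $\lambda\in\Par^k$ and $\Psi=\Delta^k(\lambda):=\{(i,j)\mid \lambda_i+j-i>k\}$, this is the {\it closed $k$-Schur Katalan function} $\tfg{k}_\lambda$.

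Conjecture 2.12 of \cite{BMS} makes six assertions about $\tfg{k}_\lambda$. Ikeda, Iwao, and Naito \cite{IIN} proved (a) and (b), which identify $\tfg{k}_\lambda$ with an affine Schubert class and with the image of a quantum one. Part (f), the $k$-rectangle factorization, is due to Seelinger \cite{See} and also follows from \cite{IIN}. Parts (c), (d), and (e) predict alternating signs in three expansions. Special cases, notably for partitions with distinct parts, were obtained by Fang and Gao \cite{FG} and by Fang, Gao, and Guo \cite{FGG}.

To state our result, let $m_i$ be the number of $j>i$ with $(i,j)\notin\Psi$, and call
\[
N_i:=\lambda_i+m_i\qquad(1\le i\le \ell)
\]
the {\it bands} of $(\Psi,\lambda)$. Let $G_\rho$ be the stable Grothendieck polynomial. Let $G_\rho^\perp$ be the adjoint of multiplication by $G_\rho$ for the Hall pairing.

\begin{thm}\label{thm:main}
Suppose that $k\ge N_1\ge\cdots\ge N_\ell$. For every partition $\rho$ we have
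\[
G_\rho^\perp K(\Psi;\lambda)=\sum_{\mu\in\Par^k}a_\mu\,\tfg{k}_\mu=\sum_{\mu\in\Par^k}b_\mu\, g^{(k)}_\mu
\]
with integers $a_\mu,b_\mu$ such that
\[
(-1)^{|\lambda|-|\rho|-|\mu|}a_\mu\ge0,\qquad (-1)^{|\lambda|-|\rho|-|\mu|}b_\mu\ge0 .
\]
\end{thm}

The bands of $(\Delta^k(\lambda),\lambda)$ are $\min(k,\lambda_i+\ell-i)$, so they weakly decrease. We may therefore apply Theorem \ref{thm:main} to $\tfg{k}_\lambda$, with $k$ or with any larger integer. This gives the remaining parts of the conjecture.

\begin{cor}[{\cite[Conjecture 2.12 (c), (d), (e)]{BMS}}]\label{cor:BMS}
Let $\lambda\in\Par^k$.
\begin{itemize}
\item[(c)] The coefficient of $\tfg{k}_\mu$ in $G_{(1^r)}^\perp\tfg{k}_\lambda$ lies in $(-1)^{|\lambda|-r-|\mu|}\Z_{\ge0}$.
\item[(d)] The coefficient of $\tfg{k+1}_\mu$ in $\tfg{k}_\lambda$ lies in $(-1)^{|\lambda|-|\mu|}\Z_{\ge0}$.
\item[(e)] The coefficient of $g^{(k)}_\mu$ in $\tfg{k}_\lambda$ lies in $(-1)^{|\lambda|-|\mu|}\Z_{\ge0}$.
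\end{itemize}
\end{cor}

For $k\ge|\mu|$, the function $\tfg{k}_\mu$ is the dual stable Grothendieck polynomial $g_\mu$ (\cite[Proposition 2.16]{BMS}). Hence the functions in Theorem \ref{thm:main} also expand in the $g_\mu$ with alternating signs.

\begin{example}
For $k=3$ and $\lambda=(2,1,1)$ we have $\Psi=\{(1,3)\}$, with bands $(3,2,1)$. Here
\[
\tfg{3}_{(2,1,1)}=h_2(h_1^2+h_1-h_2)=\tfg{4}_{(3,1)}+\tfg{4}_{(2,1,1)}-\tfg{4}_{(2,1)}.
\]
\end{example}

The proof rests on a geometric meaning of \eqref{eq:K}. In \S\ref{sec:Gr} we define a map $\alpha$ from $K_0(\Gr)$ to symmetric functions by an Euler characteristic.

\begin{thm}\label{thm:geom}
Under the hypothesis of Theorem \ref{thm:main}, there are a tower of projective bundles $Z$ of dimension $|\lambda|$ and a generically finite morphism $\pi:Z\to\Gr$ such that
\[
\alpha(\pi_*[\OO_Z])=K(\Psi;\lambda).
\]
If $\Psi=\Delta^k(\lambda)$, then $\pi$ is a resolution of the Schubert variety $X_\lambda$.
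\end{thm}

Each factor $(1-L_j)^{-1}(1-R_{ij})$ in \eqref{eq:K} comes from one line bundle in the class of a vector bundle of the tower. The signs then come from an analogue for $\Gr$ of Brion's positivity theorem \cite{Br} (Lemma \ref{lem:key}).

\bigskip

A second use of the towers concerns the parameter $t$ of the graded $k$-Schur functions $s_\lambda^{(k)}(x;t)$. The identification of $k$-Schur functions with homology classes of $\Gr$ sees only $t=1$. Let $\Q$ be the tautological bundle on $Z$, and let $X_1,\dots,X_\ell$ be the tautological line bundles of the tower. Let $\chi_t$ be the Euler characteristic equivariant for loop rotation, and $S_\nu$ the Schur functor.

\begin{thm}\label{thm:graded}
Let $\lambda\in\Par^k$, and let $Z\to X_\lambda$ be the resolution above. Then
\[
s^{(k)}_\lambda(x;t)=\sum_{|\nu|=|\lambda|}\chi_t\big(Z,\;X_1^{\lambda_1}\otimes\cdots\otimes X_\ell^{\lambda_\ell}\otimes S_\nu\Q^*\big)\,s_\nu .
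\]
\end{thm}

\subsection*{Future works and related results}
This paper falls short of two larger goals. First, it determines signs but gives no combinatorial rule, and in particular no Littlewood--Richardson rule for the $\tfg{k}_\lambda$. Second, \cite[\S2]{BMS} conjectures the signs of the $a_\mu$, for $\rho=\varnothing$, whenever all bands are at most $k$. We prove this only when
\[
\lambda_i-\lambda_{i+1}\ge m_{i+1}-m_i\qquad(1\le i<\ell).
\]
This covers every root ideal once $\lambda$ is sufficiently dominant, and every $\lambda$ when the $m_i$ weakly decrease. Without it, our tower is not defined.

The method of Lemma \ref{lem:key}, a general translate followed by Kawamata--Viehweg vanishing, is Brion's. Kumar \cite{Ku} and Baldwin and Kumar \cite{BK} adapted it to the structure constants of $K$-cohomology of Kac--Moody flag varieties. Iterated push-forward formulas of the kind in \S\ref{sec:class} are well known; see \cite{DP}. Kato \cite{Kato} realized Catalan functions by sections of line bundles on other towers, attached to $GL_\ell$ rather than to $SL_{k+1}$. Bai and Guo \cite{BG} recently proved that $g_\lambda^{(k)}$ is $k$-Schur positive, and disproved a different conjecture of \cite{BMS}.

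\subsection*{Organization}
Section \ref{sec:def} fixes notation and lists the results we quote. Theorems \ref{thm:main} and \ref{thm:geom} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:graded} in Section \ref{sec:graded}.

\section{Basic definitions}\label{sec:def}

We work over $\C$ and set $n=k+1$.

\subsection{Katalan functions}
A {\it root ideal} is a subset $\Psi\subset\Delta_\ell^+$ such that $(i,j)\in\Psi$ implies $(i',j')\in\Psi$ whenever $1\le i'\le i$ and $j\le j'\le\ell$. Put $\eta(i)=i+m_i$. Then $\eta$ is weakly increasing, and
\[
(i,j)\in\Delta_\ell^+\setminus\Psi\iff i<j\le \eta(i).
\]

For $\gamma\in\Z^\ell$ let $h_\gamma=h_{\gamma_1}\cdots h_{\gamma_\ell}$. The operators in \eqref{eq:K} act on subscripts, by $L_j\gamma=\gamma-\varepsilon_j$ and $R_{ij}\gamma=\gamma+\varepsilon_i-\varepsilon_j$.

Write $[y^\gamma]$ for the coefficient of $y_1^{\gamma_1}\cdots y_\ell^{\gamma_\ell}$. For a symmetric power series $f$ we have $\langle h_\gamma,f\rangle=[y^\gamma]f(y_1,\dots,y_\ell)$. Hence
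\begin{equation}\label{eq:pair}
\langle K(\Psi;\lambda),f\rangle=[y^\lambda]\;f(y_1,\dots,y_\ell)\prod_{i<j\le \eta(i)}\frac{1-y_j/y_i}{1-y_j}.
\end{equation}

Let $\sigma$ be the ring automorphism given by $\sigma(h_i)=h_0+\cdots+h_i$. Its inverse is adjoint to multiplication by $\prod_i(1-y_i)$. To $\lambda\in\Par^k$ with at most $\ell$ parts one attaches the affine Grassmannian permutation with reduced word
\begin{equation}\label{eq:word}
x_\lambda=(s_{\lambda_\ell-\ell}\cdots s_{1-\ell})\cdots(s_{\lambda_2-2}\cdots s_{-1})(s_{\lambda_1-1}\cdots s_0).
\end{equation}
We write $\mu\le\lambda$ if $x_\mu\le x_\lambda$ in the Bruhat order. The main theorem of \cite{IIN} states that
\begin{equation}\label{eq:IIN}
\sigma(\tfg{k}_\lambda)=\sum_{\mu\le\lambda}g_\mu^{(k)}.
\end{equation}
We use it only for the coefficients $b_\mu$.

\subsection{The affine Grassmannian}\label{sec:Gr}
Choose a topological basis $e_j$ $(j\in\Z)$ of $\C((z))^n$ with $ze_j=e_{j+n}$. Let $E_j$ be the lattice spanned by the $e_i$ with $i>j$. Then $\Gr$ is the space of lattices of the same volume as $E_0$.

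The Iwahori subgroup is the stabilizer of the chain $(E_j)$. We label the simple reflections so that $s_i$ moves the $E_j$ with $j\equiv-i \pmod n$. Let $C_\lambda$ be the Iwahori orbit of $x_\lambda E_0$. Its closure $X_\lambda$ has dimension $|\lambda|$ and rational singularities \cite[Theorem 8.2.2]{KuB}. The classes $\OO_\lambda=[\OO_{X_\lambda}]$ form a basis of $K_0(\Gr)$. Define $\I_\mu\in K_0(\Gr)$ by $\OO_\lambda=\sum_{\mu\le\lambda}\I_\mu$.

On the locus of lattices $\Lambda\supset E_\ell$ we have the rank $\ell$ bundle $\Q=\Lambda/E_\ell$. The line bundle $\det\Q^*$ is ample. If $X_1,\dots,X_\ell$ are $K$-theoretic Chern roots of $\Q$, put
\[
f(\Q)=f(1-X_1,\dots,1-X_\ell).
\]
Increasing $\ell$ adds trivial roots, so it changes neither $f(\Q)$ nor $\det\Q$. If $f$ is homogeneous of degree $d$, then $f(\Q)$ kills every class supported in dimension less than $d$. We can thus define symmetric functions $\alpha_\circ(\xi)$ and $\alpha(\xi)$, for $\xi\in K_0(\Gr)$, by
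\[
\langle\alpha_\circ(\xi),f\rangle=\chi(\xi\cdot f(\Q)),\qquad \alpha(\xi)=\alpha_\circ(\xi\cdot\det\Q).
\]
By construction,
\begin{equation}\label{eq:alpha}
\alpha=\sigma^{-1}\circ\alpha_\circ,\qquad f^\perp\alpha(\xi)=\alpha(\xi\cdot f(\Q)).
\end{equation}

\subsection{Opposite Schubert varieties}\label{sec:opp}
Let $\overline{\Gr}\supset\Gr$ be Kashiwara's thick Grassmannian. The group $SL_n(\C[z^{\pm1}])$ acts on both spaces. The space $\overline\Gr$ is the union of the opposite cells $C^\nu$ $(\nu\in\Par^k)$, whose closures are $X^\nu=\bigsqcup_{\mu\ge\nu}C^\mu$. We use the following facts. Those stated in the references for the full flag variety pass to $\Gr$ by pull-back.

\begin{itemize}
\item[(F1)] The cell $C^\mu$ has an open neighborhood $U_\mu\cong C^\mu\times C_\mu$. If $p_\mu:U_\mu\to C_\mu$ is the projection, then
\[
X^\nu\cap U_\mu=p_\mu^{-1}(X^\nu\cap C_\mu),\qquad C^\nu\cap U_\mu=p_\mu^{-1}(C^\nu\cap C_\mu).
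\]
See \cite{Kas,KSh}.
\item[(F2)] For $\nu\le\mu$, the variety $X^\nu\cap C_\mu$ has codimension $|\nu|$ in $C_\mu$ and has rational singularities \cite{KS}. Its open subset $C^\nu\cap C_\mu$ is smooth and dense.
\item[(F3)] The pairing $\langle X^\nu,\xi\rangle:=\chi(\OO_{X^\nu}\otimes^{L}\xi)$ is defined on $K_0(\Gr)$, and $\langle X^\nu,\I_\mu\rangle=\delta_{\nu\mu}$ \cite[\S3]{BK}.
\item[(F4)] The basic line bundle on $\overline\Gr$ is ample on $\Gr$. It has a section, an extremal Pl\"ucker coordinate, whose zero set on $X^\nu$ is $X^\nu\setminus C^\nu$ \cite{Kas,KSh}.
\end{itemize}

\subsection{An additive Euler characteristic}
For a variety $W$, let
\[
\chi_0(W)=\sum_i(-1)^i\dim \mathrm{gr}_F^0H^i_c(W,\C),
\]
where $F$ is Deligne's Hodge filtration. This invariant is additive over locally closed decompositions.

If $W$ is projective with rational singularities, then $\chi_0(W)=\chi(\OO_W)$, because rational singularities are Du Bois \cite{Ko}. Suppose instead that $W=\overline W\setminus D$, with $\overline W$ smooth projective and $D$ a simple normal crossing divisor. Then inclusion--exclusion gives
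\begin{equation}\label{eq:chi0}
\chi_0(W)=\chi(\overline W,\OO(-D)).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We construct the tower in \S\ref{sec:tower} and compute its class in \S\ref{sec:class}. The Schubert case is treated in \S\ref{sec:schub}. These three subsections prove Theorem \ref{thm:geom}. In \S\ref{sec:outline} we reduce Theorem \ref{thm:main} to a key lemma, which is proved in \S\ref{sec:key}. Throughout, $k\ge N_1\ge\cdots\ge N_\ell$.

\subsection{The tower}\label{sec:tower}
Let $M=\C((z))^n/E_\ell$. For $0\le r\le k$, let $M_r\subset M$ be spanned by the vectors $z^{-s}e_j$ with $s\ge0$ and $\ell-r\le j\le\ell$. Multiplication by $z$ is surjective on $M_r$, with kernel of dimension $r+1$. Note that $M_k=M$.

Let $Z$ be the variety of chains of subspaces $Q_0\supset Q_1\supset\cdots\supset Q_\ell=0$ of $M$ such that
\begin{equation}\label{eq:Z}
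\dim Q_{i-1}/Q_i=1,\qquad Q_{i-1}\subset M_{N_i},\qquad zQ_{i-1}\subset Q_{\eta(i)}\qquad(1\le i\le\ell).
\end{equation}
Since $Q_0$ is stable under $z$, it equals $\Lambda/E_\ell$ for a lattice $\Lambda\in\Gr$. This defines $\pi:Z\to\Gr$. The line bundles $X_i=Q_{i-1}/Q_i$ are Chern roots of $\pi^*\Q$.

\begin{lem}\label{lem:tower}
The variety $Z$ is a tower of projective bundles of dimension $|\lambda|$. Over the stage that parametrizes $Q_i,\dots,Q_\ell$, the line $X_i$ varies in a vector bundle $\V_i$ of rank $\lambda_i+1$, and
\[
[\V_i]=N_i+1-\sum_{i<j\le \eta(i)}X_j .
\]
\end{lem}

\begin{proof}
Given $Q_i,\dots,Q_\ell$, put $\mathcal U_i=\{v\in M_{N_i}\mid zv\in Q_{\eta(i)}\}$. For $i<\ell$ we have
\[
Q_i\subset M_{N_{i+1}}\subset M_{N_i},\qquad zQ_i\subset Q_{\eta(i+1)}\subset Q_{\eta(i)}.
\]
Hence $Q_i\subset\mathcal U_i$, and this also holds trivially for $i=\ell$. So \eqref{eq:Z} says that $X_i$ is a line in $\V_i=\mathcal U_i/Q_i$. Since $Q_{\eta(i)}\subset Q_i\subset M_{N_i}$, there is an exact sequence
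\begin{equation}\label{eq:ses}
0\longrightarrow\ker(z|_{M_{N_i}})\longrightarrow\mathcal U_i\xrightarrow{\ z\ }Q_{\eta(i)}\longrightarrow0 .
\end{equation}
It gives the class of $\V_i$, and the rank $N_i+1-m_i=\lambda_i+1$.
\end{proof}

\subsection{The class of the tower}\label{sec:class}

\begin{lem}\label{lem:push}
Let $\V$ be a nonzero vector bundle on a smooth projective variety $Y$. Assume that $[\V]=N+1-\sum_{j\in J}X_j$ for line bundles $X_j$. Let $p:\PP(\V)\to Y$ be the bundle of lines, with tautological line bundle $X$. For every power series $F$ over $K(Y)$,
\[
p_*\big(X\cdot F(1-X)\big)=[y^N]\;F(y)\prod_{j\in J}\Big(1-\frac{1-y}{X_j}\Big).
\]
\end{lem}

\begin{proof}
Since $1-X$ is nilpotent, both sides depend only on $F$ modulo a large power of $y$. It therefore suffices to take $F=(1-y)^{-a-1}$ with $a\ge0$. Let $c_s$ be the $s$-th elementary symmetric polynomial in the $X_j^{-1}$. The left-hand side is
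\[
[\mathrm{Sym}^a\V^*]=\sum_{s\le a}(-1)^sc_s\binom{N+a-s}{N}.
\]
The right-hand side is the same sum taken over all $s\le|J|$. Since $|J|\le N$, the binomial coefficient vanishes for $a<s\le|J|$.
\end{proof}

\begin{prop}\label{prop:class}
We have $\alpha(\pi_*[\OO_Z])=K(\Psi;\lambda)$, and $\pi$ is generically finite.
\end{prop}

\begin{proof}
Put $y_i=1-X_i$, so that $1-X_i/X_j=(y_i-y_j)/(1-y_j)$. Apply Lemma \ref{lem:push} for $i=1,\dots,\ell$ in turn. We obtain
\[
\chi\big(Z,X_1\cdots X_\ell\,f(\Q)\big)=[y_1^{N_1}\cdots y_\ell^{N_\ell}]\;f(y)\prod_{i<j\le \eta(i)}\frac{y_i-y_j}{1-y_j}.
\]
Extract the factor $y_i^{m_i}$ from the product for each $i$. The result is \eqref{eq:pair}, which proves the first assertion.

Now let $f$ be the monomial symmetric function of shape $\lambda$. No rearrangement of $\lambda$ is obtained by adding a nonzero sum of positive roots to $\lambda$. So \eqref{eq:pair} equals $1$. Thus $f(\Q)$ does not kill $\pi_*[\OO_Z]\cdot\det\Q$, and $\dim\pi(Z)\ge|\lambda|=\dim Z$.
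\end{proof}

\subsection{Schubert classes}\label{sec:schub}

\begin{prop}\label{prop:schub}
If $\Psi=\Delta^k(\lambda)$, then $\pi$ maps $Z$ birationally onto $X_\lambda$. Consequently,
\[
\alpha(\OO_\lambda)=\tfg{k}_\lambda,\qquad \alpha_\circ(\I_\lambda)=g^{(k)}_\lambda .
\]
\end{prop}

\begin{proof}
Let $\Lambda_i$ be the preimage of $Q_i$ in $\C((z))^n$, and set $\Lambda_j=E_j$ for $j\ge\ell$. We claim that the last two conditions in \eqref{eq:Z} amount to
\begin{equation}\label{eq:lattice}
z\Lambda_{i-1}\subset\Lambda_{i+k-\lambda_i}.
\end{equation}
If $i+k-\lambda_i\le\ell$, this holds because $N_i=k$ and $\eta(i)=i+k-\lambda_i$. Otherwise $\eta(i)=\ell$ and $N_i=\lambda_i+\ell-i$. Both conditions then say that $Q_{i-1}$ lies in the span of $e_{i-\lambda_i},\dots,e_\ell$.

Let $B$ be the Bott--Samelson variety of the word \eqref{eq:word}. A point of $B$ is a sequence of periodic lattice chains $(A_j)_{j\in\Z}$, starting from $(E_j)$. The blocks of the word are read in the order $i=\ell,\dots,1$. Block $i$ changes only $A_{i-\lambda_i},\dots,A_{i-1}$ and their multiples by powers of $z$.

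Define $\Lambda_{i-1}$ to be the value of $A_{i-1}$ after block $i$. This block leaves $A_i,\dots,A_{i+k-\lambda_i}$ unchanged, and $i+k-\lambda_i$ increases with $i$. By descending induction on $i$, after block $i$ we have
\[
A_j=\Lambda_j\qquad(i-1\le j\le i+k-\lambda_i).
\]
In particular $z\Lambda_{i-1}=A_{i+k}\subset A_{i+k-\lambda_i}=\Lambda_{i+k-\lambda_i}$, which is \eqref{eq:lattice}.

So the birational morphism $B\to X_\lambda$ factors through $Z$. Since $Z$ is irreducible of dimension $|\lambda|$, the morphism $Z\to X_\lambda$ is birational. As $X_\lambda$ has rational singularities, $\pi_*[\OO_Z]=\OO_\lambda$. Proposition \ref{prop:class} now gives the first formula. The second follows from \eqref{eq:alpha} and \eqref{eq:IIN} by induction on $\lambda$.
\end{proof}

Propositions \ref{prop:class} and \ref{prop:schub} prove Theorem \ref{thm:geom}.

\subsection{Reduction to a key lemma}\label{sec:outline}

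\begin{lem}[Key lemma]\label{lem:key}
Let $Z'$ be a projective variety of pure dimension $d$ with rational singularities. Let $\varphi:Z'\to\Gr$ be generically finite on each component. Write
\[
\varphi_*[\OO_{Z'}]=\sum_\mu a_\mu\OO_\mu,\qquad \varphi_*[\OO_{Z'}]\cdot\det\Q=\sum_\mu b_\mu\I_\mu .
\]
Then $(-1)^{d-|\mu|}a_\mu\ge0$ and $(-1)^{d-|\mu|}b_\mu\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\rho$ has more than $\ell$ parts, then $G_\rho(\Q)=0$ on $Z$, and there is nothing to prove. Otherwise, choose a finite-dimensional subspace $V\subset M$ that contains every $Q_0$ and has dimension at least $\ell+\rho_1$. This gives a morphism from $Z$ to the Grassmannian of $\ell$-planes in $V$.

By \cite[Theorem 8.1]{Bu}, the class $G_\rho(\Q)$ is pulled back from the structure sheaf of a Schubert variety of codimension $|\rho|$. Let $Z'\subset Z$ be the preimage of a general translate of that Schubert variety. The action map from $GL(V)\times Z$ to the Grassmannian is smooth. Hence, as in \cite[Lemma 2]{Br}, we have $[\OO_{Z'}]=G_\rho(\Q)$, and $Z'$ is empty or has pure dimension $|\lambda|-|\rho|$ and rational singularities. By Kleiman transversality, each component of $Z'$ meets the dense open set where $\pi$ is quasi-finite.

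Put $\xi=\pi_*[\OO_{Z'}]$. By \eqref{eq:alpha} and Proposition \ref{prop:class},
\[
G_\rho^\perp K(\Psi;\lambda)=\alpha(\xi)=\alpha_\circ(\xi\cdot\det\Q).
\]
The theorem now follows from Lemma \ref{lem:key} and Proposition \ref{prop:schub}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
Replacing $Z'$ by a resolution does not change $\varphi_*[\OO_{Z'}]$. So we may assume that $Z'$ is smooth and connected. No algebraic group acts transitively on $\Gr$, and we first find a substitute for one.

\subsubsection{Moving the morphism}

\begin{lem}\label{lem:move}
There is $g\in SL_n(\C[z^{\pm1}])$ such that $\psi=g\varphi$ has the following properties for all $\nu$. Here $Y^\nu=\psi^{-1}(X^\nu)$ and $Y_\circ^\nu=\psi^{-1}(C^\nu)$.
\begin{itemize}
\item[(a)] $\psi_*[\OO_{Z'}]=\varphi_*[\OO_{Z'}]$.
\item[(b)] $Y^\nu$ is empty, or has pure dimension $d-|\nu|$ and rational singularities. The derived pull-back of $\OO_{X^\nu}$ is $\OO_{Y^\nu}$.
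\item[(c)] $Y_\circ^\nu$ is smooth and dense in $Y^\nu$, and $\psi$ is generically finite on each of its components.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in Z'$, with $\varphi(x)\in C^\mu$. The differential of $p_\mu$ identifies the normal space to $C^\mu$ at $\varphi(x)$ with a tangent space of $C_\mu$. The Lie algebra $\mathfrak{sl}_n[z^{\pm1}]$ surjects onto this finite-dimensional space. Indeed, at $x_\mu E_0$ it is spanned by root vectors, and every point of $C^\mu\cap\Gr$ is a translate of $x_\mu E_0$ by a polynomial loop that preserves $C^\mu$.

The Lie algebra is spanned by the elements $z^jE$ with $E$ nilpotent. Finitely many of them therefore span the tangent space of $C_\mu$ at $p_\mu\varphi(x)$. The same elements do so for all points of $Z'$ near $x$. By quasi-compactness, a single finite list $\zeta_1,\dots,\zeta_r$ serves for all $x\in Z'$.

Put $g(s)=\exp(s_1\zeta_1)\cdots\exp(s_r\zeta_r)$ for $s\in\mathbb A^r$, and consider
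\[
F:\mathbb A^r\times Z'\to\Gr,\qquad F(s,x)=g(s)\varphi(x).
\]
Its image lies in one Schubert variety, so only finitely many $\nu$ matter. Property (a) holds for every $g(s)$, by homotopy invariance of $K$-theory.

Each point of $\{0\}\times Z'$ has a neighborhood on which some $p_\mu\circ F$ is defined and is already a submersion in the variables $s$. Since $Z'$ is proper, these neighborhoods cover $S\times Z'$ for some open neighborhood $S$ of $0$.

Now apply (F1) and (F2) on $S\times Z'$. The scheme $F^{-1}(X^\nu)$ is empty or has pure codimension $|\nu|$ and rational singularities. The pull-back of $\OO_{X^\nu}$ has no higher Tor, and $F^{-1}(C^\nu)$ is smooth and dense in $F^{-1}(X^\nu)$. These properties pass to the fiber over a general $s\in S$, by generic flatness and by generic smoothness applied to a resolution.

Finally, let $Z''\subsetneq Z'$ be the closed set where $\varphi$ is not quasi-finite. Since the $p_\mu\circ F$ are submersions in $s$ alone, the same argument applies to each smooth stratum of $Z''$. For general $s$ it gives $\dim(Z''\cap Y^\nu)<d-|\nu|$. This proves the last part of (c).
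\end{proof}

\subsubsection{The coefficients $a_\nu$}
By (F3) and Lemma \ref{lem:move},
\[
\sum_{\mu\ge\nu}a_\mu=\langle X^\nu,\psi_*[\OO_{Z'}]\rangle=\chi(\OO_{Y^\nu})=\chi_0(Y^\nu)=\sum_{\mu\ge\nu}\chi_0(Y_\circ^\mu).
\]
Descending induction on $\nu$ gives
\begin{equation}\label{eq:a}
a_\nu=\chi_0(Y^\nu_\circ).
\end{equation}

Let $W$ be a component of $Y^\nu_\circ$; it has dimension $e=d-|\nu|$. Choose a resolution $\overline W$ of its closure in $Y^\nu$ that is an isomorphism over $W$, and such that $D=\overline W\setminus W$ is a simple normal crossing divisor.

By (F4), $D$ is the support of an effective divisor $A$ whose class is pulled back from an ample line bundle on $\Gr$. By Lemma \ref{lem:move} (c), $A$ is nef and big. For small rational $\epsilon>0$ we have $D=\lceil\epsilon A\rceil$. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz} therefore gives $H^i(\overline W,\omega_{\overline W}(D))=0$ for $i>0$. By \eqref{eq:chi0} and Serre duality,
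\[
\chi_0(W)=(-1)^{e}\dim H^0(\overline W,\omega_{\overline W}(D)).
\]
Summing over the components $W$ in \eqref{eq:a} shows that $(-1)^{d-|\nu|}a_\nu\ge0$.

\subsubsection{The coefficients $b_\nu$}
By (F3) and Lemma \ref{lem:move},
\[
b_\nu=\chi(Y^\nu,\psi^*\det\Q).
\]
Since $Y^\nu$ has rational singularities, we may compute this on the resolutions $\overline W$ of its components. On each of them, $\psi^*\det\Q$ is the inverse of a nef and big line bundle. By Kawamata--Viehweg vanishing, its cohomology is concentrated in degree $d-|\nu|$. Hence $(-1)^{d-|\nu|}b_\nu\ge0$.

This completes the proof of Lemma \ref{lem:key}. \qed

\section{Relation to graded $k$-Schur functions}\label{sec:graded}

\subsection{Catalan functions}
The {\it Catalan function} of a root ideal $\Psi$ and a weight $\gamma\in\Z^\ell$ is
\[
H(\Psi;\gamma)=\prod_{(i,j)\in\Psi}(1-tR_{ij})^{-1}\prod_{i<j}(1-R_{ij})\,h_\gamma .
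\]
As in \eqref{eq:pair}, its Schur coefficients are
\begin{equation}\label{eq:cat}
\langle H(\Psi;\gamma),s_\nu\rangle=[u^\gamma]\;s_\nu(u_1,\dots,u_\ell)\,\frac{\prod_{i<j}(1-u_j/u_i)}{\prod_{(i,j)\in\Psi}(1-tu_j/u_i)} .
\end{equation}
Blasiak, Morse, Pun, and Summers \cite{BMPS} proved that $s^{(k)}_\lambda(x;t)=H(\Delta^k(\lambda);\lambda)$, where the left-hand side is the generating function of strong marked tableaux weighted by spin.

\subsection{Loop rotation}
Let $\C^\times$ act on $\C((z))^n$ so that $e_{\ell-k},\dots,e_\ell$ are fixed and $z$ has character $t$.

The construction in \S\ref{sec:tower} makes sense for any integers $k\ge N_1\ge\cdots\ge N_\ell$ with $N_i\ge m_i$. The resulting tower $Z$ and all its tautological bundles are equivariant. Theorem \ref{thm:graded} is the case $\Psi=\Delta^k(\lambda)$, $\gamma=\lambda$ of the next result. With all $N_i=k$, the result covers every Catalan function with nonnegative weight and bands at most $k$, without any monotonicity.

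\begin{thm}\label{thm:cat}
If $0\le\gamma_i\le N_i-m_i$ for all $i$, then
\[
H(\Psi;\gamma)=\sum_{|\nu|=|\gamma|}\chi_t\big(Z,\;X_1^{\gamma_1}\otimes\cdots\otimes X_\ell^{\gamma_\ell}\otimes S_\nu\Q^*\big)\,s_\nu .
\]
\end{thm}

\begin{proof}
Put $u_i=X_i^{-1}$. Keeping track of the weight of $z$ in \eqref{eq:ses}, we find
\[
[\V_i^*]=N_i+1+t\sum_{j>\eta(i)}u_j-\sum_{j>i}u_j .
\]
Let $a\ge0$. The push-forward of $u_i^{a-\gamma_i}$ along $\PP(\V_i)$ is $\mathrm{Sym}^{a-\gamma_i}\V_i^*$ if $a\ge\gamma_i$. It is zero if $a<\gamma_i$, because $\gamma_i$ is less than the rank of $\V_i$. So for a polynomial $P$, the push-forward of $X_i^{\gamma_i}P(u_i)$ is
\[
[u_i^{\gamma_i}]\;P(u_i)\,(1-1/u_i)^{-N_i-1}\,\frac{\prod_{j>i}(1-u_j/u_i)}{\prod_{j>\eta(i)}(1-tu_j/u_i)},
\]
expanded in powers of $1/u_i$. This is a polynomial in $u_{i+1},\dots,u_\ell$, so we can iterate.

Starting from $s_\nu(u)$, we obtain the right-hand side of \eqref{eq:cat} with the additional factor $\prod_i(1-1/u_i)^{-N_i-1}$ inserted. The other factors are homogeneous of total degree $|\nu|=|\gamma|$. Hence only the constant term $1$ of the additional factor contributes.
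\end{proof}

\end{document}
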